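\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,paralist,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Second-Order Term in the Density Tur\'an Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph of chromatic number $r+1$, and let $d_\ell(H)$ be the threshold above which the pairwise densities of an $\ell$-partite graph force a copy of $H$. Narins and Tran showed that the excess $d_\ell(H)-(1-1/r)$ eventually vanishes if $H$ is almost colour-critical, and is at least $1/(r(\ell-1))^2$ otherwise.

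We determine the excess for every graph of the second kind, up to a factor $O(\ln \ell)$, in terms of the Tur\'an number of its decomposition family. The excess has order $\ell^{-2}$ precisely when this family contains a forest. We find the leading constant when the family contains a star forest, and when $H$ is a forest. We also characterise equality in the Narins--Tran bound, answering their question. For almost colour-critical graphs we show that $2^{O_r(v(H))}$ parts suffice, which is best possible, and that $144r^2$ parts suffice for $K_{r+1}$.
\end{abstract}

\section{Introduction}
The chromatic number of a graph $H$ determines the leading term of its Tur\'an number $\ex(n,H)$, while the finer structure of $H$ shows up in the next term. In this paper we study the corresponding second term in a multipartite Tur\'an problem. Throughout, $H$ has at least one edge, $h=v(H)$ and $r=\chi(H)-1$.

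\subsection{Background}
For $\ell\ge h$, write $d_\ell(H)$ for the supremum of $\min_{i\ne j}d(V_i,V_j)$ over all $H$-free $\ell$-partite graphs with non-empty parts $V_1,\dots,V_\ell$, where $d(V_i,V_j)=e(V_i,V_j)/(|V_i||V_j|)$. The sizes of the parts are arbitrary. Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} proved that the \emph{excess}
\[
\eps_\ell(H):=d_\ell(H)-\left(1-\tfrac1r\right)
\]
is non-increasing in $\ell$ and tends to $0$. Pfender \cite{Pf} showed that the excess of a clique is zero for large $\ell$, and asked for a good bound on the number of parts needed. Narins and Tran found all graphs that behave in this way. They call $H$ \emph{almost colour-critical} if deleting some $r-1$ independent sets leaves a graph of maximum degree at most $1$.

\begin{theorem}[Narins and Tran \cite{NT}]\label{thm:NT}
If $H$ is almost colour-critical, then $\eps_\ell(H)=0$ for all large $\ell$. Otherwise,
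\begin{equation}\label{eq:NT}
\eps_\ell(H)\ge \frac1{r^2(\ell-1)^2}\qquad\text{for all }\ell\ge h.
\end{equation}
\end{theorem}

They showed that $K_{1,2}$ attains \eqref{eq:NT}, and asked for a description of the equality case. Subsequent work has treated spanning transversals \cite{BFS} and the limiting density for prescribed colour patterns \cite{CLLL}. We know of no previous improvement of Theorem~\ref{thm:NT}.

A related line of work concerns \emph{splits}, that is, $\ell$-partite graphs with at least one edge between every two parts. Axenovich and Martin \cite{AM} asked how small the parts of an $H$-free split can be, and answered this up to a logarithmic factor for bipartite graphs with a Tur\'an exponent. Sharper constructions appear in \cite{BTT,TT}. Splits supply lower bounds for our problem.

\subsection{Our results}
We shall express the excess through a notion due to Simonovits \cite{Sim74}.

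\begin{definition}
The \emph{decomposition family} $\cM=\cM(H)$ consists of the graphs obtained from $H$ by deleting $r-1$ independent sets, possibly empty, and then discarding isolated vertices.
\end{definition}

Thus $H$ is almost colour-critical exactly when $\cM$ contains a matching. Otherwise $\ex(n,\cM)\ge\lfloor n/2\rfloor$, and we may define
\[
\nu(x)=\min\{n:\ex(n,\cM)\ge x\}.
\]
Our main result covers all graphs for which Theorem~\ref{thm:NT} gives only a lower bound.

\begin{theorem}\label{thm:main}
If $H$ is not almost colour-critical, then there are $c,C>0$ such that, for all large $\ell$,
\begin{equation}\label{eq:main}
\frac{c}{\ln\ell}\cdot\frac{\ell^2}{\nu(\ell^2)^2}\le\eps_\ell(H)\le C\cdot\frac{\ell^2}{\nu(\ell^2)^2}.
\end{equation}
Moreover, $\eps_\ell(H)=\Theta(\ell^{-2})$ if $\cM$ contains a forest, and $\eps_\ell(H)\ge\ell^{-2+c}$ for large $\ell$ if it does not.
\end{theorem}

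Since $\nu$ is monotone, it follows that for such $H$ and $0\le\alpha<1$,
\[
\ex(n,\cM)=n^{1+\alpha+o(1)}\quad\Longleftrightarrow\quad
\eps_\ell(H)=\ell^{-2\frac{1-\alpha}{1+\alpha}+o(1)}.
\]

In the forest case we can say more. Write $\vee$ for the join of graphs and $qF$ for $q$ disjoint copies of $F$. A tuple $(F_1,\dots,F_r)$ of graphs with non-empty vertex sets is \emph{admissible} if $qF_1\vee\dots\vee qF_r$ is $H$-free for every $q$. Let $\rho=\rho(H)$ be the supremum of $2\sum_s e(F_s)/\sum_s v(F_s)$ over admissible tuples with $v(F_1)=\dots=v(F_r)$.

\begin{theorem}\label{thm:constant}
Suppose that $\cM$ contains a forest but no matching. Then $0<\rho<\infty$ and
\[
r\rho^2-o(1)\le\ell^2\eps_\ell(H)\le r^3\rho^2+o(1).
\]
If in addition $r=1$ or $\cM$ contains a star forest, then
\[
d_\ell(H)=1-\frac1r+\frac{r\rho^2+o(1)}{\ell^2}.
\]
\end{theorem}

Note that $\cM$ contains a star whenever $\chi(H)$ can be lowered by deleting one vertex. Here are some explicit cases.

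\begin{cor}\label{cor:examples}
The following hold as $\ell\to\infty$.
\begin{compactitem}
\item[\rm(1)] If $H$ is a tree with $h\ge3$, then $d_\ell(H)=((h-2)^2+o(1))\ell^{-2}$.
\item[\rm(2)] Let $H$ be a complete $(r+1)$-partite graph whose two smallest classes have sizes $s\le t$, where $t>(s-1)!$. Then $\eps_\ell(H)=\Theta(\ell^{-2/(2s-1)})$. If $s=1$, then $\eps_\ell(H)=(r(t-1)^2+o(1))\ell^{-2}$.
\item[\rm(3)] $d_\ell(C_4)=(1+o(1))\ell^{-2/3}$.
\end{compactitem}
\end{cor}

We also answer the question of Narins and Tran, for every number of parts.

\begin{theorem}\label{thm:equality}
Suppose that $H$ is not almost colour-critical and $\ell\ge h$. Equality holds in \eqref{eq:NT} if and only if one component of $H$ is $K_{1,2}$ and all the others have at most two vertices.
\end{theorem}

Finally, we make the first half of Theorem~\ref{thm:NT} quantitative. The bound on $\ell$ in \cite{NT} comes from the removal lemma for a graph containing $H$. For $K_k$, Pfender's argument needs at least $((k-1)!)^2$ parts, and \cite[Theorem 1.5]{NT} gives the bound $k^{12k}$. (For triangles, \cite{Pf} has a better constant than ours.)

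\begin{theorem}\label{thm:threshold}
Let $r\ge2$. There are $C_r,c_r>1$ with the following properties.
\begin{compactitem}
\item[\rm(1)] Every almost colour-critical $H$ with $\chi(H)=r+1$ has $\eps_\ell(H)=0$ for $\ell\ge C_r^{h}$.
\item[\rm(2)] For infinitely many $h$, some such $H$ has $\eps_\ell(H)>0$ for $h\le\ell\le c_r^{h}$.
\item[\rm(3)] $\eps_\ell(K_{r+1})=0$ for $\ell\ge144r^2$.
\end{compactitem}
\end{theorem}

\subsection{Organisation}
Section~\ref{sec:prelim} contains the constructions and a reweighting lemma on which all our upper bounds rest. Theorems~\ref{thm:main} and~\ref{thm:constant} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:equality} and~\ref{thm:threshold} in Section~\ref{sec:exact}. Two auxiliary lemmas and Corollary~\ref{cor:examples} are proved in Section~\ref{sec:missing}. Section~\ref{sec:concluding} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

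\subsection{Notation}
We write $K_k(t)$ for the complete $k$-partite graph with classes of size $t$, and abbreviate $\eps_\ell(H)$ to $\eps_\ell$. The expression $a=b\pm c$ means $|a-b|\le c$.

Let $G$ be an $\ell$-partite graph with \emph{parts} $V_1,\dots,V_\ell$. Put $\sigma_{ij}=d(V_i,V_j)-(1-1/r)$, and call $G$ \emph{dense} if $\sigma_{ij}\ge0$ for all $i\ne j$. A vector $p\in\mathbb R_{\ge0}^\ell$ gives each $v\in V_i$ the weight $p(v)=p_i/|V_i|$, and each unordered pair $uv$ the weight $p(u)p(v)$. For $X\subseteq V(G)$, let $p(X)$ be the total weight of $X$ and $e_p(X)$ the total weight of the edges of $G[X]$. Set
\[
S_p=\sum_{i<j}p_ip_j\sigma_{ij}.
\]

Suppose that $V(G)$ is also partitioned into \emph{classes} $U_1,\dots,U_r$. An edge is \emph{interior} if it lies within a class. A non-adjacent pair is \emph{missing} if its vertices lie in different classes, and is a \emph{hole} if they also lie in different parts. Let $B_p$, $M_p$ and $M_p^*$ be the total weights of the interior edges, the missing pairs and the holes, respectively.

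If $G$ is dense and $\sum_i p_i=1$, then
\[
1-\sum_s p(U_s)^2+2B_p-2M_p=2e_p(V(G))\ge 1-\tfrac1r-\|p\|_\infty,
\]
and therefore
\begin{equation}\label{eq:balance}
\sum_s\left(p(U_s)-\tfrac1r\right)^2+2M_p\le 2B_p+\|p\|_\infty .
\end{equation}

\subsection{Constructions}
A tuple stays admissible if $F_s$ is replaced by a disjoint union of subgraphs of $F_s$; in particular we may add isolated vertices. Call $F$ \emph{robust} if $qF$ is $\cM$-free for every $q$. Equivalently, $(F,K_1,\dots,K_1)$ is admissible. Every graph in an admissible tuple is robust.

\begin{lemma}\label{lem:robust}
There is $C_0=C_0(H)$ such that every $\cM$-free graph $F$ can be made robust by deleting at most $C_0$ vertices.
\end{lemma}
\begin{proof}
For each graph $P$ on at most $h$ vertices which does not have $h$ disjoint copies in $F$, delete the vertices of a largest family of disjoint copies of $P$ in $F$. Call the remaining graph $F'$. If $qF'$ contains a member of $\cM$, then each component of this member occurs in $F'$, and so has $h$ disjoint copies in $F$. We can then embed the components disjointly in $F$ one after another, a contradiction.
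\end{proof}

The first construction below generalises that of \cite{NT}. The second unbalances each part by one vertex, so that only about a $1/r$ fraction of the pairs of parts need an interior edge. For $r\ge2$ this gain is needed for the constant in Theorem~\ref{thm:constant}.

\begin{lemma}\label{lem:construction}
Let $\ell\ge h$ and $a,b\ge1$ be integers.
\begin{compactitem}
\item[\rm(1)] If some $\cM$-free $\ell$-partite graph $F$ has parts of size at most $a$ and at least $b$ edges between every two parts, then $\eps_\ell\ge b/(ra)^2$.
\item[\rm(2)] Let $k\ge\ell/r$, and let $(F_1,\dots,F_r)$ be an admissible tuple of $k$-partite graphs with parts of size at most $a$. Suppose that for all distinct $x,y\in[k]$ some $F_s$ has an edge between its $x$th and $y$th parts. Then $\eps_\ell\ge 1/(r(ra+1)^2)$.
\end{compactitem}
\end{lemma}
\begin{proof}
In both cases we specify parts and classes, join all pairs lying in different parts and different classes, and then add interior edges.

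(1) Give each part $a$ vertices in each class, and place $F$ in the first class. The resulting graph is $H$-free and has $\sigma_{ij}\ge b/(ra)^2$.

(2) Index the parts by $[r]\times[k]$. Part $(g,x)$ has $a+1$ vertices in class $g$ and $a$ vertices in every other class, so its size is $m=ra+1$. Between parts $(g,x)$ and $(g',y)$, the number of pairs lying within a class is $ra^2+2a=(m^2-1)/r$ if $g\ne g'$, and one more if $g=g'$. For each $g$ and $s$, place a copy of $F_s$ in class $s$, with its $x$th part inside part $(g,x)$. Now every two parts span at least $(1-1/r)m^2+1/r$ edges, and the graph is $H$-free by admissibility. Keep any $\ell$ parts.
\end{proof}

Let $G_k$ be the matching with vertices $v_{xy}$, for distinct $x,y\in[k]$, and edges $v_{xy}v_{yx}$. It is $k$-partite with parts $\{v_{xy}:y\ne x\}$. If $H$ is not almost colour-critical, then $(G_k,K_1,\dots,K_1)$ is admissible. Taking $k=\lceil\ell/r\rceil$ and $a=k-1$, so that $ra+1\le\ell$, we obtain
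\begin{equation}\label{eq:basic}
\eps_\ell\ge\frac1{r\ell^2}\qquad\text{for all }\ell\ge h.
\end{equation}

\subsection{Reweighting}
As the last construction shows, a pair of parts can have $\sigma_{ij}>0$ without spanning an interior edge. The next lemma says that this effect is negligible in total, once boundedly many weights have been reduced.

\begin{lemma}\label{lem:reweight}
Let $G$ be a dense $\ell$-partite graph with classes $U_1,\dots,U_r$, let $p\in\mathbb R^\ell_{\ge0}$, and let $\delta>0$. By decreasing at most $D=\lceil2r(1+1/\delta)\rceil$ coordinates of $p$, one can obtain $p'\in\mathbb R^\ell_{\ge0}$ with
\[
S_{p'}\le(1+\delta)B_{p'}-M^*_{p'}.
\]
\end{lemma}
\begin{proof}
Let $y_i\in\mathbb R^r$ have coordinates $|V_i\cap U_s|/|V_i|-1/r$. Let $b_{ij}$ and $m_{ij}$ be the proportions of pairs in $V_i\times V_j$ which are interior edges and holes, respectively. The proportion of pairs lying within a class is $1/r+\ip{y_i}{y_j}$, so
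\begin{equation}\label{eq:sigma}
\sigma_{ij}=b_{ij}-m_{ij}-\ip{y_i}{y_j}.
\end{equation}
As $G$ is dense, $b_{ij}\ge\max\{\ip{y_i}{y_j},0\}$.

Let $\tau$ be the $(D+1)$st largest of the numbers $p_i|y_i|$, or $0$ if $\ell\le D$. Put $p_i'=\tau/|y_i|$ if $p_i|y_i|>\tau$, and $p_i'=p_i$ otherwise. Write $z_i=p_i'y_i$, $T=\sum_i|z_i|$ and $Q=\sum_i|z_i|^2$. Then $|z_i|\le\tau$ and $T\ge D\tau$, whence $Q\le\tau T\le T^2/D$.

Consider the symmetric $r\times r$ matrix $A=\sum_i z_iz_i^{\mathsf T}/|z_i|$, where zero vectors are omitted here and in the next display. Summing over all ordered pairs, and using $\sum_{i,j}\ip{z_i}{z_j}\ge0$ in the second step, we get
\begin{align*}
2B_{p'}+Q&\ge\sum_{i,j}\max\{\ip{z_i}{z_j},0\}\ge\frac12\sum_{i,j}|\ip{z_i}{z_j}|
\ge\frac12\sum_{i,j}\frac{\ip{z_i}{z_j}^2}{|z_i||z_j|}\\
&=\frac{\tr(A^2)}2\ge\frac{(\tr A)^2}{2r}=\frac{T^2}{2r}\ge\left(1+\frac1\delta\right)Q.
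\end{align*}
Thus $Q\le2\delta B_{p'}$. By \eqref{eq:sigma}, $S_{p'}=B_{p'}-M^*_{p'}-\frac12|\sum_i z_i|^2+\frac12Q$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:constant}}\label{sec:main}
The plan for the upper bounds is as follows. The number $r|V_i||V_j|\sigma_{ij}$ is an integer, so
\begin{equation}\label{eq:integer}
\sigma_{ij}>0\quad\Longrightarrow\quad |V_i||V_j|\sigma_{ij}\ge 1/r.
\end{equation}
A graph with all $\sigma_{ij}>0$ therefore has a surplus of at least $\binom\ell2/r$ edges. We find a weighted subgraph of order at most about $\ell/\sqrt{r\eps_\ell}$ whose surplus is still nearly this large, and then charge the surplus to the edges of $r$ disjoint $\cM$-free graphs.

We need two weighted versions of known results, whose proofs are postponed to Section~\ref{sec:missing}. In both, $p$ is a probability distribution on $V(G)$ with positive rational values. For $A\subseteq V(G)$, let $\kappa_k(A)$ be the probability that $k$ independent $p$-random vertices form a $K_k$ inside $A$.

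\begin{lemma}\label{lem:stability}
For $r\ge1$ and $\xi>0$ there is $\gamma\in(0,1)$ such that, if $2e_p(V(G))\ge1-1/r-\gamma$ and $\kappa_{r+1}(V(G))\le\gamma$, then some partition into $r$ classes has $B_p\le\xi$.
\end{lemma}

\begin{lemma}\label{lem:blowup}
For $k\ge1$ and $\gamma\in(0,1)$ there is $K=K(k,\gamma)$ such that the following holds for all $h\ge1$. Suppose that every vertex has weight at most $K^{-h}$. In any list of at least $K^h$ sets $A_j$ with $\kappa_k(A_j)\ge\gamma$, repetitions allowed, there are $h$ entries whose intersection contains a copy of $K_k(h)$.
\end{lemma}

The next lemma does the charging. The idea of paying for interior edges at atypical vertices with missing pairs comes from \cite{Pf,NT}.

\begin{lemma}\label{lem:structure}
For $r\ge1$ and $\eta\in(0,1)$ there is $K=K(r,\eta)\ge1$ such that the following holds for all $h\ge1$. Let $G$ be a dense $K_{r+1}(h)$-free $\ell$-partite graph, and let $p$ be a positive rational vector with $\sum_i p_i=1$ and $\|p\|_\infty\le K^{-h}$. Then there are disjoint sets $X_1,\dots,X_r\subseteq V(G)$ such that:
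\begin{compactitem}
\item[\rm(i)] $p(X_s)=1/r\pm\eta$ for every $s$;
\item[\rm(ii)] the non-neighbours of any $v\in X_s$ in $\bigcup_{t\ne s}X_t$ have total weight at most $\eta$;
\item[\rm(iii)] for each $Z\subseteq V(G)$ with $(|Z|+K^h)\|p\|_\infty\le\eta/4$, there is $J\subseteq[\ell]$ with $|J|\le|Z|+K^h$ and
\[
\sum_{i<j,\ i,j\notin J}p_ip_j\sigma_{ij}\le(1+\eta)\sum_s e_p(X_s\setminus Z).
\]
\end{compactitem}
\end{lemma}
\begin{proof}
Put $\beta=\eta/8$ and $\xi=\beta^{r+1}$, and take $\gamma$ from Lemma~\ref{lem:stability} for $r$ and $\xi/4$. Let $K_1$ and $K_2$ be given by Lemma~\ref{lem:blowup} for $(r+1,\gamma)$ and $(r,\beta^r/2)$, respectively. Set
\[
D=\lceil2r(1+1/\eta)\rceil,\qquad K=K_1+K_2+D+2/\xi+1/\gamma.
\]
Lemma~\ref{lem:blowup}, with every $A_j=V(G)$, shows that $\kappa_{r+1}(V(G))<\gamma$. Choose classes $U_1,\dots,U_r$ minimising $B_p$. Then $B_p\le\xi/4$ by Lemma~\ref{lem:stability}, and \eqref{eq:balance} gives
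\[
p(U_s)=1/r\pm\beta,\qquad M_p\le\xi/2.
\]
Let $Y$ be the set of vertices whose non-neighbours outside their own class have weight more than $\eta$. Then $p(Y)\le2M_p/\eta\le\beta$, so the sets $X_s=U_s\setminus Y$ satisfy (i) and (ii).

Call $v$ \emph{heavy} if its neighbours in its own class have weight more than $\beta$. By minimality of $B_p$, a heavy vertex has $p(N(v)\cap U_s)>\beta$ for all $s$. For independent random vertices $x_1,\dots,x_r$, the probability that $x_s\in U_s$ for all $s$ and that some two of them are non-adjacent is at most $M_p$. Hence
\[
\kappa_r(N(v))\ge\beta^r-M_p\ge\beta^r/2 .
\]
Since $G$ is $K_{r+1}(h)$-free, Lemma~\ref{lem:blowup} implies that there are fewer than $K_2^h$ heavy vertices.

Now let $Z$ be as in (iii). Give weight zero to each part that meets $Z$ or contains a heavy vertex, and apply Lemma~\ref{lem:reweight} to the resulting vector with $\delta=\eta$. We obtain $p'\le p$ which differs from $p$ on a set $J$ of size at most $|Z|+K_2^h+D\le|Z|+K^h$.

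The vertices forming a hole with a given $v\in Y$ have $p'$-weight at least $\eta-(|J|+1)\|p\|_\infty\ge\eta/2$. Thus $M^*_{p'}\ge\eta p'(Y)/4$. As heavy vertices now have weight zero, the interior edges meeting $Y$ have $p'$-weight at most $\beta p'(Y)$. Since $(1+\eta)\beta\le\eta/4$,
\[
S_{p'}\le(1+\eta)B_{p'}-M^*_{p'}\le(1+\eta)\sum_s e_{p'}(X_s)\le(1+\eta)\sum_s e_p(X_s\setminus Z).
\]
All terms of $S_{p'}$ are non-negative, so this proves (iii).
\end{proof}

We next choose the weights. This step deals with the fact that the parts may have very different sizes.

\begin{prop}\label{prop:upper}
Suppose that $H$ is not almost colour-critical, and fix $0<\eta\le1/(4rh)$. For all large $\ell$ there are an $H$-free $\ell$-partite graph $G$, a vector $a$ of integers $1\le a_i\le|V_i|$ with sum $N$, and disjoint sets $X_1,\dots,X_r\subseteq V(G)$ such that:
\begin{compactitem}
\item[\rm(i)] $\eps_\ell\le(1+\eta)\ell^2/(rN^2)$;
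\item[\rm(ii)] $a(X_s)=(1/r\pm\eta)N$, and the non-adjacent pairs between distinct sets $X_s$ have total $a$-weight at most $\eta N^2/2$;
\item[\rm(iii)] each $G[X_s]$ is $\cM$-free, and $e_a(X_s)\le\ex(N,\cM)$;
\item[\rm(iv)] $\sum_s e_a(X_s\setminus Z)\ge(1-\eta)\ell^2/(2r)$ whenever $|Z|\le1/\eta$.
\end{compactitem}
\end{prop}
\begin{proof}
Take an $H$-free $\ell$-partite graph $G$ with all $\sigma_{ij}\ge(1-1/\ell)\eps_\ell>0$, and put
\[
m=\bigl\lceil(r\eps_\ell)^{-1/2}\bigr\rceil,\qquad
\omega=\bigl\lfloor(r\eps_{\lfloor\ell/2\rfloor})^{-1/4}\bigr\rfloor.
\]
Both tend to infinity with $\ell$, and $\omega^2\le m\le\ell$ by monotonicity and \eqref{eq:basic}. At least $\ell/2$ parts have size at least $\omega^2$. Indeed, otherwise \eqref{eq:integer} gives $\lfloor\ell/2\rfloor$ parts among which $\sigma_{ij}>1/(r\omega^4)\ge\eps_{\lfloor\ell/2\rfloor}$, and these contain $H$.

Let $a_i'=\min\{|V_i|,\omega\ell\}$ and $N=\min\{\sum_i a_i',\ell m\}$, and choose integers $1\le a_i\le a_i'$ with sum $N$. Property (i) follows from $N\le\ell m$. Also $N\ge\omega^2\ell/2$, so $p=a/N$ satisfies $\|p\|_\infty\le2/\omega=o(1)$. Take $X_1,\dots,X_r$ from Lemma~\ref{lem:structure}. They satisfy (ii).

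Suppose that $G[X_s]$ contains a member of $\cM$. To extend it to $H$, assign the discarded isolated vertices to $X_s$ and the $r-1$ deleted independent sets to the other sets $X_t$. Embed these vertices one at a time, each onto an unused vertex of its set which is adjacent to all used vertices in the other sets. Every used vertex excludes $p$-weight at most $\eta$, and $h\eta<1/r-\eta$, so the process succeeds. This contradiction shows that $G[X_s]$ is $\cM$-free.

Now choose a uniformly random $a_i$-subset of each $V_i$, independently. In total $N$ vertices are chosen, and each edge $uv$ survives with probability $a(u)a(v)$. Taking expectations gives $e_a(X_s)\le\ex(N,\cM)$, proving (iii).

By Lemma~\ref{lem:structure}(iii) and the inequality $1/(1+\eta)>1-\eta$, property (iv) follows if
\[
\sum_{i<j,\ i,j\notin J}a_ia_j\sigma_{ij}\ge(1-o(1))\frac{\ell^2}{2r}
\]
uniformly over sets $J$ of bounded size. If $N=\ell m$, then, as $\|p\|_\infty=o(1)$, the sum is at least $(1-o(1))\eps_\ell N^2/2$, and $\eps_\ell N^2\ge\ell^2/r$. Otherwise $a=a'$ and $N\le\ell^2$, so $a_i=|V_i|$ for all but at most $\ell/\omega$ indices. By \eqref{eq:integer}, at least $(1-o(1))\ell^2/2$ terms of the sum are then at least $1/r$.
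\end{proof}

We first treat the case in which $\cM$ contains a forest. We use Wilson's theorem \cite{Wi}: if $F$ has $e\ge1$ edges, then the edges of $K_k$ can be decomposed into copies of $F$ for all large $k\equiv1\pmod{2e}$. Designs were used to construct tree-free splits in an earlier version of \cite{BTT}.

\begin{proof}[Proof of Theorem \ref{thm:constant}]
As $\cM$ contains a forest, $\ex(n,\cM)\le hn$, and so $\rho\le2h$. The tuple $(K_2,2K_1,\dots,2K_1)$ shows that $\rho\ge1/r$.

\medskip\noindent\emph{The lower bound.}
Fix an admissible tuple $(F_1,\dots,F_r)$ of graphs on $v$ vertices each, whose disjoint union $F$ has $e\ge1$ edges, and put $\rho_0=2e/(rv)$. Fix $q\ge v(F)$ and a decomposition of $K_q$ into copies of $F$. Choose $k\ge\ell/r$ with $k=\ell/r+O(1)$ such that $K_k$ decomposes into copies of $K_q$. Transfer the fixed decomposition to each of these copies by an independent uniformly random bijection. This gives $\binom k2/e$ embeddings of $F$ in $K_k$, covering every edge.

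Let $F_s'$ consist of disjoint copies of $F_s$, one for each embedding, and let its $x$th part consist of the vertices mapped to $x$. The size of this part is a sum of $(k-1)/(q-1)$ independent bounded random variables. Its mean does not depend on $x$, and hence equals $v\binom k2/(ek)=(k-1)/(r\rho_0)$. By Hoeffding's inequality, there is an outcome in which all $rk$ parts have size at most $(1+o(1))\ell/(r^2\rho_0)$. Lemma~\ref{lem:construction}(2) gives $\ell^2\eps_\ell\ge r\rho_0^2-o(1)$, and $\rho_0$ can be taken arbitrarily close to $\rho$.

\medskip\noindent\emph{The general upper bound.}
Fix a sufficiently small $\eta>0$ and apply Proposition~\ref{prop:upper}. Given $Z$ with $|Z|\le1/\eta$, put $W=\sum_s e_a(X_s\setminus Z)$. Properties (i) and (iv) give
\begin{equation}\label{eq:W}
\ell^2\eps_\ell\le\frac{1+\eta}{(1-\eta)^2}\cdot r\left(\frac{2W}N\right)^2.
\end{equation}
Form $R_s\subseteq X_s\setminus Z$ by keeping each vertex $u$ independently with probability $a(u)$. Then $W=\mathbb E\sum_s e(G[R_s])$.

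By Lemma~\ref{lem:robust}, we can choose $Z$ with $|Z|\le rC_0$ so that every $G[X_s\setminus Z]$ is robust. A robust graph, together with $r-1$ edgeless graphs of the same order, forms an admissible tuple. Hence $2e(G[R_s])\le r\rho|R_s|$. Taking expectations, we get $2W\le r\rho N$. Letting $\eta\to0$ in \eqref{eq:W} yields $\ell^2\eps_\ell\le r^3\rho^2+o(1)$, which also settles the case $r=1$.

\medskip\noindent\emph{Star forests.}
Suppose that $\cM$ contains a star forest. This time let $Z$ consist of the vertices having degree at least $h$ in their graph $G[X_s]$. Each $X_s$ has fewer than $h$ such vertices, or else the star forest could be embedded greedily. So $|Z|\le rh\le1/\eta$.

The remaining degrees are less than $h$, so $|R_s|$ and $\sum_s e(G[R_s])$ have variance $O(N)$. Recall that $N\ge\ell$ is large. By property (ii) and the inequalities of Chebyshev and Markov, we can fix an outcome in which
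\[
|R_s|=(1/r\pm2\eta)N\ \text{ for all }s,\qquad \sum_s e(G[R_s])\ge W-\eta N,
\]
and there are at most $\eta N^2$ non-adjacent pairs between distinct sets $R_s$.

Put $\theta=\eta^{1/3}$. For each $s$, and each graph $P$ on at most $h$ vertices, consider a largest family of disjoint copies of $P$ in $G[R_s]$. If it has fewer than $\theta N$ members, delete all its vertices. Then delete further vertices so that the $r$ remaining graphs $F_1,\dots,F_r$ have equal order. This can be done at a cost of $O(\theta N)$ vertices, and hence $O(\theta N)$ edges, where the constants depend only on $H$.

\begin{claim}
The tuple $(F_1,\dots,F_r)$ is admissible.
\end{claim}
\begin{proof}
Suppose that $H\subseteq qF_1\vee\dots\vee qF_r$. The copies of the graphs $F_s$ cut $H$ into at most $h$ non-empty induced subgraphs, which we call pieces. A piece has type $s$ if it lies in a copy of $F_s$. No edge of $H$ joins distinct pieces of the same type.

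A piece of type $s$ occurs in $F_s$, so it has a family of at least $\theta N$ disjoint copies in $G[R_s]$. For each piece, choose a member of its family uniformly and independently. Two chosen copies of the same type intersect with probability at most $h/(\theta N)\le\theta$. Two of different types have a non-adjacent pair between them with probability at most $\eta N^2/(\theta N)^2=\theta$. Since $h^2\theta<1$ for small $\eta$, some choice avoids all these events and gives a copy of $H$ in $G$, a contradiction.
\end{proof}

It follows that $2\sum_s e(F_s)\le\rho\sum_s v(F_s)$, and so $2W\le(\rho+O(\theta))N$. Letting $\eta\to0$ in \eqref{eq:W} completes the proof.
\end{proof}

For the remaining lower bound we colour vertices at random, as Axenovich and Martin \cite{AM} do. A preliminary reduction of the maximum degree lets us avoid any assumption on the growth of $\ex(n,\cM)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
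If $\cM$ contains a forest, then $\lfloor n/2\rfloor\le\ex(n,\cM)\le hn$. So $\nu(\ell^2)=\Theta(\ell^2)$, and all assertions follow from Theorem~\ref{thm:constant}.

Assume that every member of $\cM$ contains a cycle. For large $n$ there are $n$-vertex graphs with girth greater than $h$ and at least $n^{1+1/h}$ edges, by the deletion method of Erd\H os \cite{Er}. Hence $\nu(\ell^2)=O(\ell^{2h/(h+1)})$, and the last assertion of the theorem follows from \eqref{eq:main}. Moreover $C_0n\le\ex(n,\cM)/2$ for large $n$, so Lemma~\ref{lem:robust} shows that, for large $x$,
\begin{equation}\label{eq:robust}
\text{some robust graph has at most $\nu(x)$ vertices and at least $x/2$ edges.}
\end{equation}

For the upper bound in \eqref{eq:main}, apply Proposition~\ref{prop:upper} with $\eta=1/(4rh)$, and put $x=\ell^2/(4r^2)$. Properties (iii) and (iv) give $\ex(N,\cM)\ge x$. Taking $8r^2$ disjoint copies of the graph in \eqref{eq:robust}, we see that $\nu(\ell^2)\le8r^2\nu(x)\le8r^2N$. The bound now follows from property (i).

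For the lower bound, put $n=\nu(\ell^2)\ge\ell$. By \eqref{eq:robust} there is a robust graph $F$ with at most $n$ vertices and exactly $\lceil\ell^2/2\rceil$ edges. The set $A$ of vertices of degree more than $2\ell$ has size at most $\ell$. Partition $V(F)\setminus A$ into $\lceil n/\ell\rceil$ possibly empty sets $A_j$ of size at most $\ell$. Let $F'$ be the disjoint union of $F-A$ and copies of all the graphs $F[A\cup A_j]$. Then $F'$ is robust, and it has at most $4n$ vertices, maximum degree at most $2\ell$, and $e\ge\ell^2/2$ edges.

Colour the vertices of $F'$ uniformly and independently with $\ell$ colours. For fixed $i\ne j$, let $Y$ count the edges whose ends are coloured $i$ and $j$. Then $\lambda:=\mathbb EY=2e/\ell^2\ge1$. There are at most $4\ell e$ ordered pairs of distinct edges sharing a vertex, so
\[
\mathbb EY^2\le\lambda+\lambda^2+4\ell e\cdot2\ell^{-3}=\lambda^2+5\lambda\le6\lambda^2 .
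\]
By the Cauchy--Schwarz inequality, $\mathbb P(Y>0)\ge1/6$.

Now colour $L=\lceil100\ln\ell\rceil$ disjoint copies of $F'$ independently. By Chernoff's bounds, a given pair of colours spans fewer than $L/12$ edges with probability at most $\exp(-L/48)$, and a given colour is used more than $8nL/\ell$ times with probability at most $\exp(-L)$. Some colouring avoids all these events. After deleting monochromatic edges, Lemma~\ref{lem:construction}(1) gives
\[
\eps_\ell\ge\frac{L/12}{(8rnL/\ell)^2}=\frac{\ell^2}{768r^2Ln^2},
\]
as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:equality} and \ref{thm:threshold}}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
If $r\ge2$, then $\ell\ge h\ge4$, since $K_3$ is almost colour-critical. Hence $r(\ell-1)^2>\ell^2$, and \eqref{eq:basic} shows that \eqref{eq:NT} is strict.

Let $r=1$. Suppose first that $H$ has a component with at least four vertices, so that $\ell\ge4$. In $G_\ell$, identify $v_{i\ell}$ with $v_{i,i+1}$ for each $i\in[\ell-1]$, where $i+1$ is read cyclically in $[\ell-1]$. All components of the new graph have at most three vertices, and all densities are at least $1/((\ell-1)(\ell-2))$. Suppose next that $H$ contains two disjoint copies of $K_{1,2}$. Add to $G_{\ell-1}$ a new part consisting of one vertex joined to all others. This graph is $H$-free, with densities at least $1/(\ell-2)^2$. In both cases \eqref{eq:NT} is strict.

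The graphs left are exactly those in the statement. By \cite[Remark 3.1]{NT}, an $\ell$-partite graph with all densities above $1/(\ell-1)^2$ contains $K_{1,2}$. At least $h-3$ parts avoid this copy. Every two of them span an edge, so they accommodate the other components of $H$. Thus equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(1) Let $\eta=1/(4r^2)$. Take $K$ from Lemma~\ref{lem:structure} and $K'$ from Lemma~\ref{lem:blowup} for $(r-1,(2r)^{1-r})$, and put $C_r=4(2rK'+K)/\eta$. Suppose that $\ell\ge C_r^h$ and that $G$ is an $H$-free $\ell$-partite graph with all $\sigma_{ij}>0$. Apply Lemma~\ref{lem:structure} with $p_i=1/\ell$.

Let $uv$ be an edge of $G[X_s]$. Choose vertices from the other $r-1$ sets $X_t$ in turn, each adjacent to $u$, $v$ and all earlier choices. At each step the available vertices have weight at least $1/r-(r+1)\eta\ge1/(2r)$. Thus $\kappa_{r-1}(N(u)\cap N(v))\ge(2r)^{1-r}$.

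As $H\subseteq hK_2\vee K_{r-1}(h)$, Lemma~\ref{lem:blowup} shows that every matching in $G[X_s]$ has fewer than $(K')^h$ edges. So there is a set $Z$ of at most $2r(K')^h$ vertices for which every $X_s\setminus Z$ is independent. Lemma~\ref{lem:structure}(iii) gives a set $J$ with $|J|\le\eta\ell/4\le\ell-2$ such that $\sigma_{ij}=0$ for distinct $i,j\notin J$, a contradiction.

\medskip
(2) Let $H$ be $K_r(t)$ with one edge added, so that $h=rt$. Take $\ell$ parts of size $r+1$. Join every two parts completely, apart from a uniformly random perfect matching chosen independently for each pair. All densities equal $r/(r+1)>1-1/r$.

A copy of $H$ contains $K_{t,t}$, and hence a copy of $K_{u,u}$ with all vertices in different parts, where $u=\lceil t/(r+1)\rceil$. The expected number of the latter is at most $((r+1)\ell)^{2u}\exp(-u^2/(r+1))$. This is less than $1$ if $(r+1)\ell<\exp\bigl(t/(2(r+1)^2)\bigr)$, which proves (2).

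\medskip
(3) Suppose that $\ell\ge144r^2$ and that $G$ is a $K_{r+1}$-free $\ell$-partite graph with all $\sigma_{ij}>0$. By cloning vertices we may assume that all parts have the same size. Put $p_i=1/\ell$ and $\xi=\ell^{-1/2}\le1/(12r)$, and choose classes $U_1,\dots,U_r$ minimising $B_p$.

F\"uredi \cite{Fu} proved that a $K_{r+1}$-free graph with $n$ vertices and $\ex(n,K_{r+1})-t$ edges can be made $r$-colourable by deleting at most $t$ edges. Here $t\le n^2/(2\ell)$, so $B_p\le\xi^2/2$. By \eqref{eq:balance},
\[
M_p\le\xi^2,\qquad p(U_s)\ge1/r-\sqrt2\,\xi\ge10\xi .
\]
Given subsets of distinct classes, each of weight more than $\xi$, choose a random vertex from each. The expected number of missing pairs is less than $1$, so some choice is a clique. This has two consequences.

First, the neighbours of any vertex in its own class have weight at most $\xi$. Otherwise, by minimality of $B_p$, its neighbours in every class would have weight more than $\xi$, and we would find $K_{r+1}$. Second, for each edge $uv$ inside $U_s$ there is $t\ne s$ with $p(N(u)\cap N(v)\cap U_t)\le\xi$. Hence every interior edge meets the set $Y$ of vertices whose non-neighbours outside their own class have weight at least $9\xi/2$.

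Apply Lemma~\ref{lem:reweight} with $\delta=1$, so that at most $4r$ weights change. As $(4r+1)/\ell\le\xi/2$, the vertices forming a hole with a given $v\in Y$ have $p'$-weight at least $4\xi$. Therefore
\[
M^*_{p'}\ge2\xi p'(Y)\ge2B_{p'},
\]
and so $S_{p'}\le0$. But at least two coordinates of $p'$ are positive, so $S_{p'}>0$, a contradiction.
\end{proof}

\section{Missing proofs}\label{sec:missing}

\subsection{Proofs of Lemmas \ref{lem:stability} and \ref{lem:blowup}}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
For $r=1$ we have $2B_p=\kappa_2(V(G))$, and the claim is trivial. For $r\ge2$ we use a standard consequence of the removal lemma and the Erd\H os--Simonovits stability theorem \cite{Sim68}; see \cite[Proposition 3.5]{NT}. There is $\gamma>0$ such that, for large $n$, every $n$-vertex graph with at least $(1-1/r-\gamma)n^2/2$ edges and at most $\gamma n^{r+1}$ copies of $K_{r+1}$ has an $r$-partition with at most $\xi n^2$ interior edges.

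Apply this to the graph obtained by replacing each $v$ with $np(v)$ clones, for a suitable large $n$. Assign each $v$ independently to the class of a random one of its clones. The expected value of $B_p$ is at most $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blowup}]
Nikiforov \cite{Ni} proved that, for $s\ge2$ and $c^s\ln n\ge1$, an $n$-vertex graph with at least $cn^s$ copies of $K_s$ contains $K_s(\lfloor c^s\ln n\rfloor)$. Put
\[
c=\frac{\gamma}{2(k+1)^{k+1}},\qquad K_0=\lceil\exp(c^{-k-1})\rceil,\qquad q=K_0^h,\qquad K=2k^2K_0^2/\gamma .
\]
Sample $k$ lists of $q$ vertices each, all independently according to $p$. Form a $(k+1)$-partite graph whose parts are $[q]$ and the $k$ lists. Entries of different lists are joined if they are adjacent in $G$, and $j\in[q]$ is joined to the entries lying in $A_j$.

The number of copies of $K_{k+1}$ is at most $q^{k+1}$ and has mean at least $\gamma q^{k+1}$. The probability that some vertex is sampled twice is at most $(kq)^2K^{-h}\le\gamma/2$. So some outcome has no repeated vertex and at least $\gamma q^{k+1}/2=c((k+1)q)^{k+1}$ copies of $K_{k+1}$. By Nikiforov's theorem it contains $K_{k+1}(h)$. This graph is uniquely $(k+1)$-colourable, so exactly one of its classes lies in $[q]$, and the others form the required copy of $K_k(h)$.
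\end{proof}

\subsection{Proof of Corollary \ref{cor:examples}}
(1) A graph is admissible for a tree $H$ if and only if it is $H$-free. The Erd\H os--S\'os theorem, whose proof was recently found by GPT-6 Astra (see \cite{RS,Wo}), states that such a graph has average degree at most $h-2$. As $K_{h-1}$ attains this, $\rho=h-2$, and Theorem~\ref{thm:constant} applies. This is our only use of the Erd\H os--S\'os theorem.

(2) Here $K_{s,t}\in\cM$ and every member of $\cM$ contains $K_{s,t}$, so being $\cM$-free is the same as being $K_{s,t}$-free. Let $s\ge2$. The bound $\ex(n,K_{s,t})=O(n^{2-1/s})$ of \cite{KST} gives $\nu(\ell^2)=\Omega(\ell^{2s/(2s-1)})$, and the upper bound follows from Theorem~\ref{thm:main}. There are $K_{s,(s-1)!+1}$-free splits with $\ell$ parts of size $O(\ell^{1/(2s-1)})$, by \cite{AM} for $s=2$ and \cite{BTT} for $s\ge3$. Lemma~\ref{lem:construction}(1) gives the lower bound.

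Let $s=1$. Clearly $\rho\le t-1$. For the reverse inequality we use the classical choice of a $(t-1)$-regular graph $F$ with no cycle of length $3$ or $4$. Suppose that $qF\vee\dots\vee qF$, with $r$ factors, contains $H$. Then it contains the complete multipartite graph with one class of size $1$ and $r$ classes of size $t$. Some factor receives $t+1$ of its vertices, and these span a complete multipartite graph with at least two classes. Having no cycle of length $3$ or $4$, this graph must be $K_{1,t}$, which is impossible. So $\rho=t-1$, and Theorem~\ref{thm:constant} applies.

(3) Proposition~\ref{prop:upper} and \cite{KST} give $(1-\eta)\ell^2/2\le\ex(N,C_4)\le(1/2+o(1))N^{3/2}$. Hence $\eps_\ell\le(1+O(\eta))\ell^{-2/3}$ for every fixed small $\eta$ and all large $\ell$. Taranchuk and Timmons \cite{TT} constructed $C_4$-free splits with $\ell$ parts of size at most $(1+o(1))\ell^{1/3}$, and Lemma~\ref{lem:construction}(1) gives the matching lower bound.\qed

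\section{Concluding remarks}\label{sec:concluding}
We have not removed the factor $\ln\ell$ from \eqref{eq:main} in general. By Lemma~\ref{lem:construction}(1), it would suffice to find $\cM$-free splits with $\ell$ parts of size $O(\nu(\ell^2)/\ell)$. For a single bipartite graph containing a cycle, this is a conjecture of Axenovich and Martin \cite{AM}.

When $r\ge2$ and $\cM$ contains a forest but no star forest, Theorem~\ref{thm:constant} leaves a factor of $r^2$ in the constant. The interior edges may then be covered by a small set of vertices, and it can be cheap to omit the edges between these vertices. We do not know whether $\ell^2\eps_\ell(H)$ always converges in this case.

Finally, the least $\ell$ with $\eps_\ell(K_{r+1})=0$ lies between $r+1$ and $144r^2$. It would be interesting to know whether it is linear in $r$.

\begin{thebibliography}{99}
\bibitem{AM} M. Axenovich and R. R. Martin, Splits with forbidden subgraphs, arXiv:2006.14466.
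\bibitem{BFS} L. Badakhshian, V. Falgas-Ravry and M. Sharifzadeh, On density conditions for transversal trees in multipartite graphs, \emph{Electron. J. Combin.} \textbf{31}(4) (2024), P4.51.
\bibitem{BSTT} A. Bondy, J. Shen, S. Thomass\'e and C. Thomassen, Density conditions for triangles in multipartite graphs, \emph{Combinatorica} \textbf{26} (2006), 121--131.
\bibitem{BTT} J. Byrne, M. Tait and C. Timmons, Forbidden subgraphs and complete partitions, arXiv:2308.16728.
\bibitem{CLLL} N. Chen, A. Lamaison, H. Li and H. Liu, Colored Tur\'an densities and finite directed templates, arXiv:2610.17992.
\bibitem{Er} P. Erd\H os, Graph theory and probability, \emph{Canad. J. Math.} \textbf{11} (1959), 34--38.
\bibitem{Fu} Z. F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} \textbf{115} (2015), 66--71.
\bibitem{KST} T. K\H ov\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.
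\bibitem{NT} L. Narins and T. Tran, A density Tur\'an theorem, \emph{J. Graph Theory} \textbf{85} (2017); arXiv:1503.03441.
\bibitem{Ni} V. Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. Lond. Math. Soc.} \textbf{40} (2008), 23--25.
\bibitem{Pf} F. Pfender, Complete subgraphs in multipartite graphs, \emph{Combinatorica} \textbf{32} (2012), 483--495.
\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H os--S\'os conjecture, arXiv:2609.15893.
\bibitem{Sim68} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{Sim74} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} \textbf{7} (1974), 349--376.
\bibitem{TT} V. Taranchuk and C. Timmons, Achromatic colorings of polarity graphs, \emph{Finite Fields Appl.} (2024).
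\bibitem{Wi} R. M. Wilson, Decompositions of complete graphs into subgraphs isomorphic to a given graph, \emph{Congr. Numer.} \textbf{15} (1976), 647--659.
\bibitem{Wo} D. R. Wood, The Erd\H os--S\'os theorem, arXiv:2609.17877.
\end{thebibliography}

\end{document}
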